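# The Explorability Hierarchy of Context-Free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pushdown automaton is $f(n)$-explorable if $f(n)$ runs, built on the fly, suffice to accept all words of its language of length at most $n$. Bedi and Lehtinen conjectured that linearly many runs do not suffice for all context-free languages. We prove a sharp form of this conjecture: some one-counter language requires $2^{\Omega(n)}$ runs, while $O(2^{\epsilon n})$ runs suffice for every context-free language and every $\epsilon>0$. The lower bound comes from a dichotomy: the marked star of a context-free language is either history-deterministic or requires exponentially many runs. We then prove a tight hierarchy theorem for the intermediate rates, which also applies to the number of bits guessed by the automaton. In particular, the exponents occurring in the polynomial range are exactly the non-negative limit-computable reals. We finally exhibit a context-free language that has no optimal automaton for either measure.

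## 1. Introduction

Non-determinism strictly increases the expressive power of pushdown automata (PDAs). It can therefore be treated as a resource, and one can ask how much of it a given context-free language requires. Answering such a question calls for lower bounds that hold against every automaton for the language, however it uses its stack.

One way to limit non-determinism is to require that it be resolved without looking at the future of the input. This gives the history-deterministic (HD) automata [HP06], which in the pushdown setting lie strictly between deterministic and non-deterministic ones [GJLZ24]. Explorability [HK23, HIK26] relaxes this requirement: several runs, represented by tokens, are built simultaneously, and one of them has to accept. Bedi and Lehtinen [BL25] carried this notion over to PDAs and allowed the number of tokens to grow with the length of the input. They conjectured that constantly, linearly and exponentially many tokens define three different classes. They proved that the first two differ and that the third contains all context-free languages. The separation of the last two was left open.

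The goal of this paper is to prove that separation and to determine which growth rates occur. The difficulty is that the strategy moving the tokens is arbitrary. It sees the whole history, need not be computable, and may fill the stack with information prepared for later use. Our lower bounds therefore rest on estimates that hold uniformly over all stack contents.

**Summary of the contributions.**

- If a context-free language $L$ is not HD, every PDA for $(L\#)^*$ needs $2^{\Omega(n)}$ tokens (Theorem 3.1). This proves the conjecture. The constant in the exponent can always be made arbitrarily small (Theorem 3.3).
- For every constructible function $g$, we build a language that needs about $2^{g(n)}$ tokens and $g(n)$ guessed bits (Theorem 4.1). The polynomial rates $\Theta(n^\alpha)$, for rational $\alpha>0$, all occur, and we characterise the real exponents that occur (Corollaries 4.6 and 4.7).
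- There is a language for which any PDA can be replaced by one using exponentially fewer tokens and guessed bits (Theorem 5.1).

**Related Works.** The closest work is [BL25], which also separates $k$ from $k+1$ tokens for each constant $k$. Its lower bounds show that constantly many tokens are insufficient, and give no rate of growth.

An older measure counts the bits guessed along the cheapest accepting run [SY93]. Herzog [Her97] related bounded non-determinism to finite unions of deterministic languages. Goldstine, Leung and Wotschke [GLW05] showed that the guessing measure gives an infinite hierarchy, and that palindromes require linearly many bits. This does not settle the conjecture, since palindromes need only linearly many tokens. In the other direction, our lower bounds on tokens do yield lower bounds on guessing. The lower bounds for probabilistic PDAs in [HS10] concern choices governed by a finite transition table, so they do not cover arbitrary strategies.

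The counting scheme in which a constant fraction of the tokens is eliminated at each stage appears in [HIK26], for a family of finite automata requiring exponentially many tokens. We use it twice, the work being to find such a stage in an arbitrary PDA. We also use the classical encoding of computations by intersections of context-free languages [Har67, BG70].

## 2. Explorable pushdown automata

### 2.1 Preliminaries

Logarithms are in base 2. We write $u^R$ for the mirror image of $u$, and $x^{-1}L=\{y: xy\in L\}$.

A PDA $P$ has a finite set of states $Q$, some of them final, an input alphabet $\Sigma$, a stack alphabet $\Gamma$, and an initial configuration $(q_0,Z_0)$. Stacks are written with the top on the left. A *move* reads a letter or $\varepsilon$, changes the state, and replaces the top symbol by at most two symbols.

A *step* $c\Rightarrow_a c'$ is a sequence of $\varepsilon$-moves followed by one move reading $a\in\Sigma$. We extend this notation to words. A word $w$ is *accepted from* $c$ if $c\Rightarrow_w c'$ for some $c'$ with a final state. The language $L(P)$ consists of the words accepted from the initial configuration.

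A set of configurations is *regular* if, for each state, the corresponding set of stacks is regular. We use three standard facts.

- **(F1)** Let $C$ be a regular set of configurations and $R$ a regular language. The configurations reachable from $C$ by reading a word of $R$ form a regular set. So do those from which $C$ is reachable by reading a word of $R$, and those from which it is reachable by $\varepsilon$-moves [Büc64, BEM97].
- **(F2)** Acceptance by a regular set of configurations can be converted into acceptance by final states, with a bijection between the reachable configurations and between their moves. It suffices to annotate the stack with the run of a finite automaton; see [GJLZ24, Section 3].
- **(F3)** For states $q,q'$ and $X\in\Gamma$, the words read by sequences of moves from $(q,X)$ to $(q',\varepsilon)$ form a context-free language [HU79].

By (F1) and (F2), allowing $\varepsilon$-moves after the last letter does not affect our results. Conversely, we can ensure that no $\varepsilon$-move enters a final state, by redirecting these moves to non-final copies of their targets. The two conventions then define the same language.

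### 2.2 Explorability

In the explorability game of [BL25], Spoiler announces a bound $n$ and then plays letters one at a time. After each letter, Determiner moves each of her tokens along a step. Whenever the word played so far is in $L(P)$ and has length at most $n$, some token must be in a final state. Once her strategy is fixed, the position of each token is a function of the word played. This gives the following equivalent definition.

**Definition 2.1.** A *resolver from* $c$ is a partial map $\sigma$ from words to configurations such that $\sigma(\varepsilon)=c$ and, whenever $\sigma(wa)$ is defined, so is $\sigma(w)$ and $\sigma(w)\Rightarrow_a\sigma(wa)$. It *accepts* $w$ if $\sigma(w)$ is defined and has a final state. A *token* is a resolver from the initial configuration.

We let $\mathrm{tok}_P(n)$ be the least $k\ge1$ such that some $k$ tokens together accept all words of $L(P)$ of length at most $n$. The automaton is *HD* if one token accepts all of $L(P)$. A language is HD if some HD automaton recognises it.

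An undefined value stands for a token sent to a rejecting sink. We write $\mathsf{Expl}(O(f))$ for the class of languages $L(P)$ with $\mathrm{tok}_P=O(f)$, and similarly for other families of bounds. A language has *token complexity* $\Theta(f)$ if some PDA for it has $\mathrm{tok}_P=O(f)$ and every PDA for it has $\mathrm{tok}_P=\Omega(f)$.

A token $\sigma$ is *live after* $x$ if $\sigma(x)$ is defined and some word is accepted from it. A token that is live after $xy$ is live after $x$.

**Example 2.2.** The usual PDA for $\{uu^R: u\in\{a,b\}^*\}$ needs at most $n/2+1$ tokens, one for each possible midpoint.

**Conjecture 2.3** ([BL25, Section 5]). $\mathsf{Expl}(O(1))\subsetneq\mathsf{Expl}(O(n))\subsetneq\mathsf{CFL}$.

The first inclusion is shown to be strict in [BL25].

### 2.3 Links with guessing

The *branching* of a move is the number of moves available from its source, given the next input letter. The *cost* of a run is the sum of the logarithms of its branchings. Following [SY93, GLW05], let $\mathrm{guess}_P(n)$ be the maximum, over words of $L(P)$ of length at most $n$, of the least cost of an accepting run. The *guess complexity* of a language is defined like its token complexity.

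**Lemma 2.4.** $\mathrm{tok}_P(n)\le 2^{\mathrm{guess}_P(n)}$.

*Proof.* Take $k=\lfloor 2^{\mathrm{guess}_P(n)}\rfloor$ tokens. When $r$ tokens have made the same moves so far and $s$ moves are available, send at least $\lfloor r/s\rfloor$ tokens along each. Discard tokens that never read the next letter. A run with branchings $s_1,\dots,s_m$ is followed by at least $\lfloor k/(s_1\cdots s_m)\rfloor$ tokens. This is at least 1 if its cost is at most $\mathrm{guess}_P(n)$. ∎

### 2.4 Links with HD automata

A single step may push an arbitrarily long word, so the game can be infinitely branching. One token might then suffice for each $n$ separately without the automaton being HD. We remove this obstacle by choosing the pushed symbols only when they are needed.

**Lemma 2.5.** For every PDA $P$ there is a PDA $P'$ such that $L(P')=L(P)$, $\mathrm{tok}_{P'}\le\mathrm{tok}_P$, and every $\varepsilon$-move of $P'$ pops a symbol. The function $\mathrm{tok}_{P'}$ is computable.

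*Proof.* By (F1), the languages
$$R(r,X,a,q)=\{\eta\in\Gamma^*:(r,X)\Rightarrow_a(q,\eta)\}$$
are regular. Let $\mathcal R$ be the finite set of all non-empty left quotients of these languages and of $\{Z_0\}$. Write $p\overset{\alpha}{\leadsto}r$ if $\varepsilon$-moves lead from $(p,\alpha)$ to $(r,\varepsilon)$.

The automaton $P'$ has the same states and final states as $P$, stack alphabet $\mathcal R$, and initial stack symbol $\{Z_0\}$. In state $p$ with top symbol $R$, it has two kinds of moves.

- If $p\overset{\alpha}{\leadsto}r$ for some $\alpha\in R$, it can pop $R$ and go to $r$, reading $\varepsilon$.
- If $p\overset{\alpha}{\leadsto}r$, and both $R'=R(r,X,a,q)$ and $R''=(\alpha X)^{-1}R$ are non-empty, it can replace $R$ by the two symbols $R'R''$ and go to $q$, reading $a$.

A configuration $s=(p,R_1\dots R_h)$ of $P'$ represents the non-empty set $[s]$ of configurations $(p,\gamma)$ with $\gamma$ in the concatenation $R_1\cdots R_h$.

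By inspection of the two kinds of moves, if $s\Rightarrow_a s'$, then every $c'\in[s']$ satisfies $c\Rightarrow_a c'$ for some $c\in[s]$. Going backwards along an accepting run gives $L(P')\subseteq L(P)$.

Conversely, let $c\in[s]$ and $c\Rightarrow_a c'$. Write $c=(p,\alpha X\beta)$, where $X$ is the deepest symbol of $c$ to which a move of this step is applied. Then
$$p\overset{\alpha}{\leadsto}r,\qquad (r,X)\Rightarrow_a(q,\eta),\qquad c'=(q,\eta\beta)$$
for some $r,q,\eta$. Factor $\alpha X\beta$ according to $R_1\cdots R_h$, and suppose that $X$ lies in the $i$-th factor. Then $P'$ can pop $R_1,\dots,R_{i-1}$ and apply a move of the second kind to $R_i$, reaching some $s'$ with $c'\in[s']$.

Thus every token $\sigma$ of $P$ lifts to a token $\sigma'$ of $P'$ with $\sigma(w)\in[\sigma'(w)]$ whenever $\sigma(w)$ is defined. This gives $L(P)\subseteq L(P')$ and $\mathrm{tok}_{P'}\le\mathrm{tok}_P$.

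Finally, each configuration of $P'$ has finitely many successors by steps. Tokens therefore have finitely many restrictions to $\Sigma^{\le n}$, and these can be enumerated. ∎

**Lemma 2.6.** If $\mathrm{tok}_P(n)=1$ for all $n$, then the language $L(P)$ is HD.

*Proof.* For each $n$, consider the restrictions to $\Sigma^{\le n}$ of tokens of $P'$ that accept $L(P)\cap\Sigma^{\le n}$. They form a finite non-empty set. By König's lemma, a single token of $P'$ accepts all of $L(P)$. ∎

## 3. Exponential explorability

We first prove Conjecture 2.3, and then show that the lower bound is optimal.

### 3.1 A dichotomy for the marked star

**Theorem 3.1.** Let $L\subseteq\Sigma^*$ be context-free and $\#\notin\Sigma$.

1. If $L$ is HD, then so is $(L\#)^*$.
2. Otherwise, every PDA $P$ recognising $(L\#)^*$ satisfies $\mathrm{tok}_P(n)=2^{\Omega(n)}$.

For the second item, we gather all configurations in which $P$ may begin a factor into one automaton for $L$. Compactness then gives a finite set of words that defeats every token, whatever its stack contains.

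*Proof.* For the first item, take an HD automaton for $L$ in which no $\varepsilon$-move enters a final state. Add a fresh state, which becomes the initial state and the only final one. From it, push a bottom marker and start the automaton for $L$ above the marker. Return to the fresh state on reading $\#$ in a formerly final state. The token restarts its strategy after each $\#$.

For the second item, define two sets of configurations of $P$:

- $C$ contains those reachable from the initial configuration by a word of $(\Sigma^*\#)^*$;
- $D$ contains those from which some word beginning with $\#$ is accepted.

Both are regular by (F1). Let $P^*$ be the PDA over $\Sigma$ that first builds an arbitrary configuration of $C$ by $\varepsilon$-moves, then simulates $P$, and accepts when the simulated configuration is in $D$. Its initial state is fresh, and is accepting exactly when $\varepsilon\in L$.

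We have $L(P^*)=L$. Indeed, if $P^*$ accepts $w\neq\varepsilon$, then $P$ accepts a word $xw\#y$ with $x\in(\Sigma^*\#)^*$, so $w\in L$. Conversely, if $w\in L$, then $P$ accepts $w\#$, and its initial configuration belongs to $C$.

Since $L$ is not HD, Lemma 2.6 gives $N$ with $\mathrm{tok}_{P^*}(N)\ge2$. Let $W$ be the set of non-empty words of $L$ of length at most $N$, and let $M=|W|\geq 1$. Any resolver of $P$ from a configuration of $C$ induces a token of $P^*$. Hence:

> For every $c\in C$ and every resolver $\tau$ of $P$ from $c$, there is $w\in W$ such that $\tau(w)$ is undefined or outside $D$.

Now suppose that $k$ tokens accept all words of $(L\#)^*$ of length at most $n$, and let $m=\lfloor n/(N+1)\rfloor$. We build words $x_0=\varepsilon,x_1,\dots,x_m$ with $x_{i+1}\in x_iW\#$.

If $\sigma$ is live after $x_i$, then $w\mapsto\sigma(x_iw)$ is a resolver from a configuration of $C$. So there is $w\in W$ such that $\sigma$ is not live after $x_iw\#$. By the pigeonhole principle, one word $w$ has this effect on at least a fraction $1/M$ of the live tokens. Set $x_{i+1}=x_iw\#$.

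The word $x_m$ is in $(L\#)^*$ and has length at most $n$, so some token is live after it. Therefore $k(1-1/M)^m\ge1$, which gives $k\ge e^{m/M}$. ∎

**Corollary 3.2.** Some one-counter language lies outside $\mathsf{Expl}(2^{o(n)})$. In particular, Conjecture 2.3 holds.

*Proof.* The language $L=\{a^ib^i:i\geq 0\}\cup\{a^ib^{2i}:i\geq 0\}$ is not HD [GJLZ24; BL25, Section 4.1]. Its marked star is a one-counter language, and Theorem 3.1 applies. ∎

### 3.2 A matching upper bound

The following linear speed-up shows that the constant hidden in $2^{\Omega(n)}$ has to depend on the automaton.

**Theorem 3.3.** For every context-free language $L$ and every $\epsilon>0$, some PDA $P$ for $L$ satisfies $\mathrm{guess}_P(n)\le\epsilon n+O(1)$. Hence $\mathsf{Expl}(O(2^{\epsilon n}))=\mathsf{CFL}$.

*Proof.* The empty word can be handled by a fresh initial state. Take a grammar in Chomsky normal form for $L\setminus\{\varepsilon\}$, with non-terminals $V$ and start symbol $S$. Fix an integer $t\ge1$.

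Consider a parse tree of a word of length $n$. While it has more than $2t$ leaves, descend from the root, always into a child with the most leaves, until reaching a node with at most $2t$ leaves. This node has more than $t$ leaves. Cut the tree at this node, making it a leaf. The number of leaves drops by at least $t$. When at most $2t$ leaves remain, cut at the root.

Processing the cut nodes in post-order gives a shift-reduce parse with at most $n/t+1$ reductions. Each replaces a word $\beta$ of length at most $2t$, on top of the stack, by a non-terminal deriving $\beta$.

The automaton works in phases. A phase starts by guessing $(s,r,A)\in\{0,\dots,t\}\times\{0,\dots,2t\}\times V$, and is otherwise deterministic. It shifts $s$ letters. If $r>0$, it then pops $r$ symbols, checks in its finite control that $A$ derives the popped word, and pushes $A$. The automaton accepts if $\varepsilon$-moves can lead it to the end of a phase with only $S$ above the bottom marker.

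This automaton recognises $L$, and the parse above takes at most $2n/t+1$ phases. Its cost is at most
$$(2n/t+1)\log\big((t+1)(2t+1)|V|\big),$$
which is at most $\epsilon n+O(1)$ for large enough $t$. Lemma 2.4 gives the bound on tokens. ∎

## 4. Explorability with a prescribed number of tokens

Call $g:\mathbb N\to\mathbb N$ *constructible* if it is non-decreasing, $g(n)\le n$, and a multitape Turing machine computes $g(n)$ from $1^n$ in time $O(n)$.

**Theorem 4.1.** For every unbounded constructible $g$, there is a context-free language $L_g$ with the following properties.

1. Some PDA $P$ for $L_g$ satisfies $\mathrm{tok}_P(n)\le2^{g(n)}+O(1)$ and $\mathrm{guess}_P(n)\le g(n)+O(1)$.
2. For every PDA $P$ for $L_g$, there is a constant $\kappa$ such that $\mathrm{tok}_P(n)\ge(3/2)^{g(\lfloor n/\kappa\rfloor)}$ for all large $n$.
3. If $g(n)\log g(n)=o(n)$, then every PDA $P$ for $L_g$ satisfies
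$$\mathrm{tok}_P(n)\ge(1-o(1))\,2^{g(n')},\qquad\text{where } n'=n-\lceil7g(n)\log g(n)\rceil .$$

### 4.1 Proof sketch of Theorem 4.1

A word of $L_g$ consists of a prefix certifying a value $m$ of $g$, followed by $m$ blocks. Each block offers two comparisons and reveals only at its end which one is required. Words with an invalid prefix are all accepted, which costs a constant number of tokens. We want to show that each block eliminates almost half of the tokens.

The argument of Theorem 3.1 does not apply here. After an invalid prefix anything is accepted, so we cannot merge all reachable configurations into one automaton. After a valid prefix, the stack may contain data whose correctness is guaranteed by that validity, and the automaton can use it as trusted advice. The main step is to show that no stack content lets a token perform both comparisons, except on a few blocks.

### 4.2 Two comparisons with one token

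A *triple* is a word $u\diamond v\diamond w$ with $u,v,w\in\{a,b\}^*$, where $\diamond$ is a separator letter. Let $z_u=u\diamond u^R\diamond u^R$.

**Lemma 4.2.** For every PDA $P$ and every regular set $D$ of its configurations, there is a constant $K$ with the following property. Let $j\ge1$, let $\sigma$ be a resolver from a configuration $c$, and assume that

$$\text{every triple } u\diamond v\diamond w \text{ with } |u|\le j \text{ that leads from } c \text{ to } D \text{ satisfies } v=w=u^R. \tag{$*$}$$

Then $\sigma(z_u)\in D$ for at most $K(j+1)^K$ words $u\in\{a,b\}^j$.

*Proof.* We first define a PDA $\widehat P$, depending only on $P$ and $D$. It simulates $P$ above a bottom marker, reading only letters $a,b,\diamond$ and at most two occurrences of $\diamond$. Just after reading a letter, and provided it has read two separators, it may stop the simulation. It then pops the stack by $\varepsilon$-moves while running a finite automaton for $D$. It removes the bottom marker only if the simulation stopped in $D$.

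Start $\widehat P$ in the configuration corresponding to $c$, and let $h$ be its stack height. Call a run *complete* if it empties the stack. Complete runs read exactly the triples leading from $c$ to $D$. Let $\widehat Q$ be the set of states of $\widehat P$, and let $p$ be a common pumping constant for the finitely many languages of (F3) for $\widehat P$. Neither depends on $c$, $\sigma$ or $j$.

Call $u\in\{a,b\}^j$ *good* if $\sigma(z_u)\in D$. Fix a sequence of moves realising each step of $\sigma$. Each good $u$ then gives a complete run $\rho_u$ on $z_u$, which follows $\sigma$ and then empties the stack.

For $0\le i\le h$, consider the first moment at which $\rho_u$ has height $h-i$. Its stack then consists of the bottom $h-i$ symbols of the starting stack. Let $q_i(u)$ be the state at this moment, and $y_i(u)$ the word read so far. Thus $y_0(u)=\varepsilon$ and $y_h(u)=z_u$. We establish three facts about good words $u,u'$.

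**(a)** *We have $|y_{i+1}(u)|-|y_i(u)|\le p$.*

The word read between these two moments belongs to one of the languages of (F3). If it is longer than $p$, the pumping lemma deletes two factors from it, not both empty, and we obtain another complete run. This run reads a triple, so the deleted factors contain no separator. They therefore leave one of the three components untouched. The new triple has a component of length $j$, a shorter component, and a first component of length at most $j$. This contradicts $(*)$.

**(b)** *If $|y_i(u)|,|y_i(u')|\le j$ and $q_i(u)=q_i(u')$, then $y_i(u)=y_i(u')$.*

By symmetry assume $|y_i(u')|\le|y_i(u)|$, and write $u=y_i(u)x$. Follow $\rho_{u'}$ until it first reaches height $h-i$, and continue as $\rho_u$ does from its corresponding moment. This is a complete run on $y_i(u')x\diamond u^R\diamond u^R$, whose first component has length at most $j$. By $(*)$, $y_i(u')x=u$.

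**(c)** *If $y$ is a common prefix of $u$ and $u'$, and $|y_i(u)|<|y|$, then $y_i(u')=y_i(u)$.*

Since $\sigma$ is a resolver, the runs $\rho_u$ and $\rho_{u'}$ coincide until the last letter of $y$ has been read.

For $y\in\{a,b\}^{\le j}$, let $G(y)$ be the set of good words with prefix $y$, and define
$$Y_i(y)=\{y_i(u):u\in G(y),\ |y|\le|y_i(u)|\le j\},\qquad \mathrm{wd}(y)=\max_i|Y_i(y)|.$$
By (b), $\mathrm{wd}(\varepsilon)\le|\widehat Q|$. It therefore suffices to prove that
$$\mathrm{wd}(y)\le r\quad\Longrightarrow\quad|G(y)|\le2^p(j+1)^r .$$
We use an induction on $r$, of the kind that bounds the size of trees of small pathwidth. We may assume $G(y)\neq\emptyset$.

If $r=0$, take $u\in G(y)$. The lengths $|y_i(u)|$ grow from $0$ to $3j+2$ and avoid the interval $[|y|,j]$. By (a), $j-|y|\le p$, so $|G(y)|\le2^p$.

Let $r\ge1$. For a good $u$, let $e(u)$ be the largest $i$ with $|y_i(u)|\le j$. Choose $u^*\in G(y)$ maximising $e(u^*)$. Every other word of $G(y)$ belongs to some $G(y')$, where $y'$ is obtained by changing the last letter of a prefix of $u^*$ longer than $y$. There are at most $j$ such words $y'$. We claim that each has $\mathrm{wd}(y')\le r-1$.

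Suppose that $Y_i(y')$ is non-empty, as witnessed by $u\in G(y')$. Then $i\le e(u)\le e(u^*)$, so $y_i(u^*)$ is a prefix of $u^*$. It does not begin with $y'$, hence it is not in $Y_i(y')$. Moreover $|y_i(u^*)|\ge|y|$: otherwise (c) would give $y_i(u)=y_i(u^*)$, although $|y_i(u)|\ge|y'|>|y|$. Thus $y_i(u^*)\in Y_i(y)\setminus Y_i(y')$. Since $Y_i(y')\subseteq Y_i(y)$, the claim follows.

By induction, $|G(y)|\le1+j\,2^p(j+1)^{r-1}\le2^p(j+1)^r$. We can take $K=\max(2^p,|\widehat Q|)$. ∎

**Remark 4.3.** The lemma fails if we count the words $z_u$ on which *some* run reaches $D$. The stack could list all these words, and a run could pop down to the right entry and compare it with the input. A resolver cannot know in advance which entry to choose. This is what (c) expresses.

### 4.3 Sequences of blocks

A *block* is a triple followed by a digit $0$ or $1$. The set $B$ of *correct* blocks is
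$$B=\{u\diamond u^R\diamond w\,0\}\ \cup\ \{u\diamond v\diamond u^R\,1\},$$
where $u,v,w$ range over $\{a,b\}^*$. Let $B_j\supseteq B$ be the set of blocks that are correct or whose first component is longer than $j$. The sets $B_j$ will also be used in Section 5.

**Lemma 4.4.** For every PDA $P$ there is a constant $K$ with the following property, where $\delta_j=K(j+1)^K2^{-j}$. If $j\geq 1$, $B^m\subseteq x^{-1}L(P)\subseteq B_j^m$, and $n\ge|x|+(3j+3)m$, then
$$\mathrm{tok}_P(n)\ge\Big(\frac{2}{1+\delta_j}\Big)^m .$$

*Proof.* Let $D$ be the set of configurations from which some word beginning with $0$ and some word beginning with $1$ are both accepted. It is regular by (F1). Let $K$ be given by Lemma 4.2.

Fix $k$ tokens that accept all words of $L(P)$ of length at most $n$. We build words $x_i\in xB^i$, starting from $x_0=x$.

Let $i<m$, and let $\sigma$ be live after $x_i$. The configuration $\sigma(x_i)$ satisfies $(*)$. Indeed, suppose that a triple $u\diamond v\diamond w$ with $|u|\le j$ leads from it to $D$. Words of $B_j^m$ split into blocks in a unique way, namely after each digit. So this triple, followed by either digit, is in $B_j$, and $v=w=u^R$.

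Choose $u\in\{a,b\}^j$ and a digit $e$ uniformly and independently. The block $z_ue$ is correct. Lemma 4.2, applied to the resolver $y\mapsto\sigma(x_iy)$, shows that $\sigma(x_iz_u)\in D$ with probability at most $\delta_j$. Outside this event, $\sigma$ stays live for at most one value of $e$. So it stays live with probability at most $(1+\delta_j)/2$.

By averaging, some choice $x_{i+1}=x_iz_ue$ multiplies the number of live tokens by at most $(1+\delta_j)/2$. The word $x_m$ is in $L(P)$ and has length at most $n$, so some token is live after it. Hence $k((1+\delta_j)/2)^m\ge1$. ∎

### 4.4 Detailed proof of Theorem 4.1

We use the following form of a result of Book and Greibach.

**Lemma 4.5** ([BG70]). If $A$ is accepted in linear time by a multitape Turing machine, there are deterministic PDAs $D_1,\dots,D_d$ without $\varepsilon$-moves over an alphabet $\Pi$, and a letter-to-letter morphism $\varphi$, such that
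$$A=\varphi\big(L(D_1)\cap\dots\cap L(D_d)\big).$$

*Proof.* By [BG70], $A$ is accepted by a non-deterministic multitape machine that reads one input letter at each step. Replace each work tape by two stacks. Let $\Pi$ be the set of transitions, and let $\varphi$ give the letter read by a transition. The automaton $D_i$ checks the sequence of states and the operations on the $i$-th stack. ∎

We may assume that each $D_i$ reads its whole input. A word $\pi\in\Pi^*$ is *valid* if all the $D_i$ accept it.

**The language.** Apply Lemma 4.5 to $A=\{1^{g(\ell)}0^{\ell-g(\ell)}:\ell\in\mathbb N\}$. Let $m(\pi)$ be the number of $1$'s in $\varphi(\pi)$. With $\pi$ ranging over $\Pi^*$ and $z$ over $\{a,b,\diamond,0,1\}^*$, define
$$L_g=\{\pi\#z:\ \pi\text{ is invalid, or }z\in B^{m(\pi)}\}.$$

**Upper bound.** The automaton first chooses one of $d$ *checkers* or a *worker*.

The $i$-th checker runs $D_i$ on $\pi$. If $D_i$ rejects, it accepts $\pi\#z$ for every $z$.

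The worker pushes one marker for each $1$ in $\varphi(\pi)$. For each block, it pops a marker and guesses the final digit. It then pushes the first component, compares it with the component designated by the guess, and verifies the digit. It accepts when it is between blocks and no marker remains.

This automaton recognises $L_g$. If $\pi$ is valid and $|\pi|\le n$, then $m(\pi)=g(|\pi|)\le g(n)$. So its guessing is at most $g(n)+\log(d+1)$. One token per checker and one worker token per sequence in $\{0,1\}^{g(n)}$ suffice. This proves item 1.

**Lower bounds.** Let $P$ recognise $L_g$. For every $\ell$ there is a valid $\pi$ of length $\ell$, and $(\pi\#)^{-1}L_g=B^{g(\ell)}$. Lemma 4.4 gives, for every $j\geq 1$,
$$\mathrm{tok}_P(n)\ge\Big(\frac2{1+\delta_j}\Big)^{g(\ell)}\qquad\text{whenever }\ \ell+1+(3j+3)g(\ell)\le n .$$

For item 2, fix $j$ with $\delta_j\le1/3$, and take $\kappa=3j+5$ and $\ell=\lfloor n/\kappa\rfloor$. The length condition holds for $n\geq\kappa$, because $g(\ell)\le\ell$.

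For item 3, take $j=\lceil2\log g(n)\rceil$ and $\ell=n'$. For large $n$ we have $n'\geq 0$ and $1+(3j+3)g(n)\le7g(n)\log g(n)$, so the length condition holds. Moreover $g(n)\delta_j\to0$, so $(1+\delta_j)^{-g(n')}\to1$. This completes the proof of Theorem 4.1. ∎

### 4.5 Consequences for the hierarchy

**Corollary 4.6.**

1. Let $f\geq 1$ be integer-valued, non-decreasing, unbounded, and computable in binary from $1^n$ in time $O(n)$. If $f(2n)=O(f(n))$, some context-free language has token complexity $\Theta(f)$. In particular $\mathsf{Expl}(o(f))\subsetneq\mathsf{Expl}(O(f))$.
2. Let $g$ be unbounded and constructible, with $g(2n)=O(g(n))$. Then $L_g$ has guess complexity $\Theta(g)$, and it belongs to $\mathsf{Expl}(O(2^{g}))\setminus\mathsf{Expl}(2^{o(g)})$.

*Proof.* For the first item, take $g(n)=\min(n,\lfloor\log f(n)\rfloor)$. As $f$ is polynomially bounded, $g(n)=O(\log n)$. Hence $n'\ge n/2$ for large $n$, and $2^{g(n')}=\Omega(f(n))$. Items 1 and 3 of Theorem 4.1 conclude.

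For the second item, $g(\lfloor n/\kappa\rfloor)=\Omega(g(n))$ for each fixed $\kappa$. Use items 1 and 2 of Theorem 4.1, and Lemma 2.4. ∎

For example, $\log^*n$, $\log n$ and $n^\alpha$ for every rational $\alpha>0$ are token complexities. The classes $\mathsf{Expl}(O(n^\alpha))$ are thus pairwise distinct for real $\alpha\ge0$. So are the classes $\mathsf{Expl}(2^{O(n^\beta)})$ for $0<\beta\le1$.

Item 3 of Theorem 4.1 can also determine leading constants. For $g(n)=\lfloor\sqrt n\rfloor$, the language $L_g$ needs $(1-o(1))\sqrt n$ guessed bits, and $\sqrt n+O(1)$ suffice. The constant-factor savings of Theorem 3.3 therefore do not extend to sublinear rates.

Say that $L$ has *exponent* $\alpha$ if some PDA for $L$ has $\mathrm{tok}_P(n)\le n^{\alpha+o(1)}$ and every PDA for $L$ has $\mathrm{tok}_P(n)\ge n^{\alpha-o(1)}$.

**Corollary 4.7.** A real $\alpha\ge0$ is the exponent of a context-free language if and only if it is the limit of a computable sequence of rationals.

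*Proof.* If $L$ has exponent $\alpha$, Lemma 2.5 gives a PDA for $L$ whose token function is computable and equal to $n^{\alpha+o(1)}$. The rationals $\lfloor\log\mathrm{tok}(n)\rfloor/\lfloor\log n\rfloor$, for $n\geq 2$, converge to $\alpha$.

Conversely, regular languages have exponent $0$, so let $\alpha>0$. Fix a machine enumerating non-negative rationals that converge to $\alpha$. Let $r_k$ be its last output within $k$ steps, or $0$ if there is none. Then $r_k\to\alpha$, and $r_k$ is computable in time polynomial in $k$. Set $g(0)=0$ and, for $n\geq 1$,
$$g(n)=\min\Big(n,\ \max_{0\le k\le\log n}\lfloor kr_k\rfloor\Big).$$
This function is constructible, and $g(n)=(\alpha+o(1))\log n$. By items 1 and 3 of Theorem 4.1, $L_g$ has exponent $\alpha$. ∎

## 5. A language without an optimal automaton

Not every context-free language has a token complexity or a guess complexity. The following result is an analogue of Blum's speed-up theorem [Blu67].

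**Theorem 5.1.** There is a context-free language $L$ such that, for every PDA $P$ recognising $L$, another PDA $P'$ recognising $L$ satisfies, for all large $n$,
$$\mathrm{tok}_{P'}(n)\le\log\mathrm{tok}_P(n)\qquad\text{and}\qquad\mathrm{guess}_{P'}(n)\le\log\mathrm{guess}_P(n).$$

The idea is that each $B_j$ is regular, so a large automaton can check it without guessing. However, any fixed automaton loses tokens on $B_j$ once $j$ is large. We allow fewer and fewer blocks as $j$ increases.

*Proof.* Let $\lambda(n)=\lfloor\log\max(n,1)\rfloor$, and let $s_j$ be the $2j$-th iterate of $\lambda$. The value $s_j(n)$ is non-decreasing and unbounded in $n$, and non-increasing in $j$.

Let $A$ consist of the words $(1^j2)^m0^r$ with $j,m\ge1$ whose length $\ell$ satisfies $m\le s_j(\ell)$. It is decidable in linear time, so Lemma 4.5 applies. With $\pi$ and $z$ ranging as before, let $L$ contain $\pi\#z$ if $\pi$ is invalid, or if
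$$\varphi(\pi)=(1^{j_1}2)\cdots(1^{j_m}2)\,0^r\quad\text{and}\quad z\in B_{j_m}\cdots B_{j_1}$$
for some $m,j_1,\dots,j_m\geq 1$ and $r\geq 0$.

**Upper bounds.** For each $J\geq 1$ we build a PDA $P_J$ for $L$. It has the same checkers as before. Its worker verifies the form of $\varphi(\pi)$ and pushes the groups $1^{j_i}2$. Before each block, it deterministically inspects the topmost group $1^j2$ to find out whether $j\le J$.

- If $j\le J$, it discards the group and checks membership in the regular language $B_j$ in its finite control.
- If $j>J$, it guesses one of three options. It either pops the group to verify that the first component is longer than $j$, or discards the group and performs one of the two comparisons defining $B$.

It accepts when it is between blocks and no group remains. For a valid $\pi$ of length at most $n$, the worker makes no guess if $j\le J$. Otherwise it makes $m\le s_{J+1}(n)$ ternary guesses. Hence
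$$\mathrm{guess}_{P_J}(n)\le2s_{J+1}(n)+O(1),\qquad \mathrm{tok}_{P_J}(n)=O\big(4^{s_{J+1}(n)}\big).$$

**Lower bound.** Let $P$ recognise $L$, and fix $j$ with $\delta_j\le1/3$ in Lemma 4.4. For large $n$, put $\ell=\lfloor n/2\rfloor$ and $m=s_j(\ell)$. There is a valid $\pi$ with $\varphi(\pi)=(1^j2)^m0^{\ell-m(j+1)}$. It satisfies $(\pi\#)^{-1}L=B_j^m$, and $\ell+1+(3j+3)m\le n$.

Write $s=s_j(n)$. We have $m\ge s-1$, because $\lambda(\lfloor n/2\rfloor)=\lambda(n)-1$ and $\lambda(x-1)\ge\lambda(x)-1$. Lemmas 2.4 and 4.4 give
$$\mathrm{guess}_P(n)\ge\log\mathrm{tok}_P(n)\ge m\log(3/2)\ge(s-1)/2 .$$

Take $P'=P_j$. Since $s_{j+1}(n)\le\log\log s$ for large $n$, we have
$$\mathrm{guess}_{P'}(n)\le2\log\log s+O(1),\qquad\mathrm{tok}_{P'}(n)=O(\log^2s).$$
Both required inequalities follow, as $s$ tends to infinity with $n$. ∎

## Conclusion

We proved the conjecture of Bedi and Lehtinen and located the point at which explorability captures all context-free languages: every exponential rate suffices, and no subexponential rate does. Below this point, the hierarchy is strict at every polynomial degree, and the same constructions give matching bounds for the number of guessed bits.

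Our languages with prescribed rates encode computations, and it would be interesting to determine the token complexity of natural languages such as the palindromes. We also leave open whether $f(n)+1$ tokens are stronger than $f(n)$ for unbounded $f$, as they are for constant $f$.
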